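\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{leftmargin=*}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\lrar}{\longrightarrow}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Heap}{Heap}
\DeclareMathOperator{\Ho}{ho}
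\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Set}{Set}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{On $k$-invariants for $(\infty,\infty)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harpaz, Nuiten and Prasma constructed $k$-invariants for an $(\infty,n)$-category over its homotopy $(n+1,n)$-category. We prove a version of their theorem with no bound on the dimension: a functor of $(\infty,\infty)$-categories whose fibers over all cells are simply connected has a convergent Postnikov tower with $k$-invariants, with coefficients in local systems on its target. The proof rests on a classification of small extensions, which also gives the exact range in which several stages form a single square zero extension. Finally, we determine which Postnikov stages of an arbitrary $(\infty,\infty)$-category are square zero extensions, and show that in general no tower of such extensions reaches a truncated base.
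\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A map of spaces $p\colon X\lrar Y$ with simply connected fibers can be assembled from Eilenberg--Mac Lane spaces by means of its Moore--Postnikov tower
$$\xymatrix{X\ar[r] & \dots\ar[r] & P_m\ar[r] & P_{m-1}\ar[r] & \dots\ar[r] & P_1=Y.}$$
The homotopy groups of the fibers form local systems $\pi_m(p)$ on $Y$, and $P_m$ is obtained from $P_{m-1}$ by killing a class in $\rH^{m+1}(P_{m-1},\pi_m(p))$. This turns lifting problems along $p$ into questions about cohomology.

The tower itself exists for every functor $p\colon\C\lrar\D$ of $(\infty,\infty)$-categories \cite{LMRSW24,GHe26}. Its stage $P_m$ is characterized by two conditions: $\C\lrar P_m$ is surjective on cells with a given boundary up to dimension $m+1$, and $P_m\lrar\D$ is an equivalence on such cells in all higher dimensions. When $\C$ is an $(\infty,n)$-category and $\D$ is a point, $P_m$ is the homotopy category $\Ho_{(m,n)}\C$ for $m\geq n$. In this case Harpaz--Nuiten--Prasma \cite{HNP25} prove that $P_m\lrar P_{m-1}$ is classified by a $k$-invariant for $m\geq n+2$. This range is empty when $n=\infty$. Our main result replaces the restriction on dimensions by the hypothesis of the classical theorem.

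\begin{thm}[informal]
Let $p\colon\C\lrar\D$ be a functor of $(\infty,\infty)$-categories such that every cell of $\D$ has a simply connected space of lifts. Then $P_1=\D$, the tower converges to $\C$, and for \emph{every} $m\geq2$ the functor $P_m\lrar P_{m-1}$ is classified by a class
$$\kappa_m\in\rH^{m+1}\big(P_{m-1},\pi_m(p)\big),$$
where $\pi_m(p)$ is a \textbf{local system of abelian groups} on $\D$.
\end{thm}

The functor $\C\lrar\Ho_{(n+1,n)}\C$ satisfies this hypothesis for every $(\infty,n)$-category $\C$, and in that case we recover the main theorem of \cite{HNP25} (Example \ref{e:HNP}). That theorem had been stated by Lurie \cite[\S3.5]{Lur09b}, and for $n=1$ it goes back to Dwyer--Kan--Smith \cite{DKS86}. The new phenomenon is that $P_m$ may have non-invertible cells of dimension $m$ and above. The fibers of $P_m\lrar P_{m-1}$ over such cells, relative to the boundary, are sets or truth values. They have no homotopy groups from which to read off the coefficients.

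For a precise statement, write $\C_k$ for the space of all $k$-cells of $\C$, and call $p$ \textbf{cellwise $r$-connected} if the fibers of $\C_k\lrar\D_k$ are $r$-connected for all $k\geq 0$.

\begin{thm}[Theorem \ref{t:main}]\label{t:intro-main}
Let $r\geq1$ and let $p\colon\C\lrar\D$ be a cellwise $r$-connected functor of $(\infty,\infty)$-categories. Then $P_1\simeq\D$ and $\C\simeq\lim_mP_m$. For each $m\geq2$ there is a parametrized Eilenberg--Mac Lane spectrum $\rH\pi_m(p)$ over $\D$ and a pullback square
\begin{equation}\label{d:main}\vcenter{\xymatrix{
P_m\ar[r]\ar[d] & \D\ar[d]^0\\
P_{m-1}\ar[r]_-{\kappa_m} & \Omega^\infty\big(\Sigma^{m+1}\rH\pi_m(p)\big).
}}\end{equation}
Moreover, $P_b\lrar P_a$ is a single square zero extension whenever $r\leq a\leq b\leq a+r$.
\end{thm}

The bound $b\leq a+r$ is optimal for all $a\geq r$ (Proposition \ref{p:sharp}). Connected fibers with abelian fundamental groups do not suffice, even for ordinary categories (Example \ref{e:quadratic}).

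The $k$-invariants come from an equivalence of $\infty$-categories between \emph{small extensions} and derivations with small coefficients (Theorem \ref{t:small}), modeled on Lurie's theorem for ring spectra \cite[\S7.4.1]{Lur17}. In particular they are functorial, and unique among derivations with small coefficients. For finite $n$ we obtain the following sharp form of the theorem of \cite{HNP25}.

\begin{thm}[Corollary \ref{c:finite}, Proposition \ref{p:sharp}]\label{t:intro-finite}
Let $\C$ be an $(\infty,n)$-category and let $0\leq a\leq b$. The functor
$$\Ho_{(n+b,n)}\C\lrar\Ho_{(n+a,n)}\C$$
is a square zero extension if $b\leq2a$. For $b=2a+1$ it is one if and only if the Whitehead products $\pi_{a+1}\times\pi_{a+1}\lrar\pi_{2a+1}$ vanish on all $n$-fold mapping spaces of $\C$. For $a\geq1$ it is a composite of $\lceil\log_2(b/a)\rceil$ square zero extensions, and in general of no fewer.
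\end{thm}

The case $a=0$ decides when the bottom stage of the tower, which is excluded from the main theorem of \cite{HNP25}, has a $k$-invariant. For $n\leq1$, the existence statements of Theorem \ref{t:intro-finite} are due to Balderrama--Pstr\k{a}gowski \cite{BP26}, and the case $n=1$, $a=0$ goes back to Baues--Jibladze \cite{BJ02}.

One would like to drop all hypotheses and have $k$-invariants for every $(\infty,\infty)$-category. We determine exactly when the standard tower has them, and show that passing to another tower does not help. Write $P_m\C$ for the stages of $\C\lrar\ast$; this is the Postnikov tower studied by Gepner--Heine \cite{GHe26}.

\begin{thm}[Theorems \ref{t:heap} and \ref{t:nogo}]\leavevmode
\begin{enumerate}
\item For any $(\infty,\infty)$-category $\C$ and $m\geq0$, the functor $P_m\C\lrar P_{m-1}\C$ is a square zero extension if and only if $P_m\C$ underlies an $m$-category enriched in abelian heaps.
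\item There is an $(\infty,\infty)$-category which is not the limit of any tower of square zero extensions, of any ordinal length and with any coefficients, over a base whose space of objects is truncated.
\end{enumerate}
\end{thm}

From \cite{HNP25} we take the idea of transporting $k$-invariants along iterated enrichment. There the induction ends when the mapping objects become spaces, which need not ever happen here. Instead we stop at a finite depth, where the mapping objects are still $(\infty,\infty)$-categories, and view them as presheaves on Joyal's category $\Theta$. The main observation is that, at the right depth, the fibers of a Postnikov stage over \emph{all} pasting diagrams lie in one metastable range. This is controlled by the spaces of lifts of a cell with prescribed source and free target.

\subsection*{Outline}
Section \ref{s:recollections} collects the facts we need on $(\infty,\infty)$-categories and their square zero extensions. Section \ref{s:small} classifies small extensions, and Section \ref{s:towers} recognizes them in Postnikov towers. In Section \ref{s:local} we descend the coefficients to local systems on the base and prove Theorem \ref{t:intro-main}. Section \ref{s:counter} contains the counterexamples.

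\subsection*{Conventions}
We use $\infty$-categories as in \cite{Lur09,Lur17}, and write $\cS$ and $\Sp$ for spaces and spectra. A map of spaces is \textbf{$c$-connected} or \textbf{$c$-truncated} if all its fibers are. For $c\leq-2$ the first condition is empty and the second describes equivalences. \emph{Surjective} means surjective on $\pi_0$. The Whitehead product on $\pi_1$ is the commutator. If $\W$ has finite products, $\Cat(\W)$ denotes the $\infty$-category of complete $\W$-enriched $\infty$-categories for the Cartesian monoidal structure \cite{GH15}, and $\Cat_m(\W)$ its $m$-fold iterate.

\section{Recollections on $(\infty,\infty)$-categories}\label{s:recollections}
In this section we fix our model of $(\infty,\infty)$-categories and describe Postnikov towers and square zero extensions in terms of cells.

\subsection{Cells and mapping categories}
Let $\GG_k\in\Theta$ be the $k$-globe. Every $\theta\in\Theta$ is a globular sum: it is obtained from a globe by successive pushouts $\theta'\amalg_{\GG_j}\GG_k$ along iterated source inclusions $\GG_j\lrar\GG_k$. We call these pushouts \textbf{Segal squares}. An $(\infty,\infty)$-category is a presheaf $\C$ on $\Theta$ which sends Segal squares to pullbacks and is complete. Writing $\C_k=\C(\GG_k)$, completeness means that the identity cell map $\C_k\lrar\C_{k+1}$ is an equivalence onto the components of invertible cells, for all $k$ \cite{Rez10,Lou24}. We write
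$$\V=\Cat_{(\infty,\infty)}\subseteq\PSh(\Theta)$$
for the resulting full subcategory. It is closed under limits, and it is the limit of the $\Cat_{(\infty,n)}$ along the core functors. The $(\infty,n)$-categories are the objects whose cells of dimension $>n$ are invertible. Taking the space of objects $\C_0$ and the mapping categories $\C(x,y)$ gives an equivalence $\V\simeq\Cat(\V)$ \cite{Hau15,Gol23}. The formation of $\C(x,y)$ preserves limits of bipointed objects.

A functor $p\colon\C\lrar\D$ has \textbf{mapping functors} $p_{x,y}\colon\C(x,y)\lrar\D(px,py)$, and by iteration $k$-fold mapping functors. It also determines maps of spaces
\begin{align*}
\beta_k(p)&\colon\C_k\lrar\C(\partial\GG_k)\times_{\D(\partial\GG_k)}\D_k &&(k\geq0),\\
\lambda_k(p)&\colon\C_k\lrar\C_{k-1}\times_{\D_{k-1}}\D_k &&(k\geq1),
\end{align*}
where $\lambda_k$ is formed using sources. Their fibers are the spaces of lifts of a cell with prescribed boundary, resp.\ prescribed source. The fibers of $\beta_{k+1}(p)$ are exactly those of the maps $\beta_k(p_{x,y})$, and likewise for $\lambda$. The functor $p$ is an equivalence if and only if all $\beta_k(p)$ are.

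For $\xi\in\D(\theta)$, let $F(\xi)$ be the fiber of $\C(\theta)\lrar\D(\theta)$. This defines the \textbf{fiber presheaf} $F$ of $p$ on $\Theta_{/\D}$. Let $d_0,\dots,d_l$ be the images under $\xi$ of the objects of $\theta$, in their natural order. Attaching the globes of $\theta$ along sources, resp.\ its cells along boundaries, shows that:
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $F(\xi)\lrar F(d_0)$ is a finite composite of base changes of maps $\lambda_k(p)$;
\item\label{F2} $F(\xi)\lrar\prod_iF(d_i)$ is a finite composite of base changes of maps $\beta_k(p)$ with $1\leq k\leq\dim\theta$.
\end{enumerate}
We say that $p$ has a property \textbf{cellwise} if all $\C_k\lrar\D_k$ have it, and \textbf{levelwise} if all $\C(\theta)\lrar\D(\theta)$ do. We call $p$ \textbf{conservative} if it reflects invertibility of cells in every positive dimension. We write $s\sigma$ and $t\sigma$ for the source and target of a cell $\sigma$.

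\subsection{Postnikov towers}
Every functor is $(-2)$-connected, and the $(-2)$-truncated functors are the equivalences. For $m\geq-1$, a functor is \textbf{$m$-connected} if it is essentially surjective with $(m-1)$-connected mapping functors, and \textbf{$m$-truncated} if its mapping functors are $(m-1)$-truncated. Equivalently, $\beta_k$ is surjective for $k\leq m+1$, resp.\ an equivalence for $k\geq m+2$. For maps of spaces these are the usual notions.

The $m$-connected and $m$-truncated functors form a factorization system on $\V$; see \cite{GHe26}, or apply \cite[Theorem B.4.1]{LMRSW24} inductively. We denote the factorization of $p$ by $\C\lrar P_m(p)\lrar\D$, and abbreviate $P_m=P_m(p)$. For $a\leq b$ there is a functor $P_b\lrar P_a$, which is $a$-connected and $b$-truncated. Uniqueness of factorizations gives
\begin{equation}\label{e:hom}
P_m(p)(x,y)\simeq P_{m-1}(p_{x,y})\qquad(x,y\in\C,\ m\geq-1).
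\end{equation}
It also shows that $P_m\C:=P_m(\C\to\ast)$ is $\Ho_{(m,n)}\C$ when $\C$ is an $(\infty,n)$-category and $m\geq n$.

\begin{lem}\label{l:conservative}
Let $p\colon\C\lrar\D$ be conservative.
\begin{enumerate}
\item If $p$ is $m$-connected (resp.\ $m$-truncated), then $\beta_k(p)$ is $(m-k)$-connected (resp.\ $(m-k)$-truncated) for all $k$.
\item All the functors $\C\lrar P_b\lrar P_a\lrar\D$ are conservative. The map from a fiber of $\beta_k(p)$ to the corresponding fiber of $\beta_k(P_m\to\D)$ is an $(m-k)$-truncation.
\item The functor $\C\lrar\lim_mP_m$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), passing to $k$-fold mapping functors reduces us to $k=0$. By completeness and conservativity, the space of paths between two points $x,y$ of a fiber of $\C_0\lrar\D_0$ is a fiber of $\C(x,y)_0\lrar\D(px,py)_0$. The claim follows by induction on $m$.

For (2), we show by induction on $m$ that $P_m\lrar\D$ is conservative, the case $m=-2$ being trivial. Cells of dimension $\geq2$ are covered by \eqref{e:hom}. As for $1$-cells, the functor is fully faithful if $m=-1$, and if $m\geq0$ every $1$-cell of $P_m$ comes from $\C$. The other functors are conservative by cancellation. The last assertion is (1), applied to the factorizations of the $k$-fold mapping functors of $p$.

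By (1), (2) and \ref{F2}, the map $\C_k\lrar(P_m)_k$ is $(m-k)$-connected. This gives (3).
\end{proof}

\subsection{Square zero extensions}
Let $\T_\D\V=\Sp(\V_{/\D})$ be the $\infty$-category of parametrized spectra over $\D$. It is a full subcategory of the presheaves of spectra on $\Theta_{/\D}$, which we now identify (compare \cite[\S2]{Kos25}). Consider the following conditions on a presheaf $F$ on $\Theta_{/\D}$:
\begin{enumerate}
\item[(S)] $F$ sends Segal squares over $\D$ to pullbacks;
\item[(C)] $F(\sigma)\lrar F(\id_\sigma)$ is an equivalence for every cell $\sigma$.
\end{enumerate}

\begin{lem}\label{l:presheaves}
A presheaf of spaces on $\Theta_{/\D}$ is the fiber presheaf of a conservative functor in $\V$ if and only if it satisfies \textup{(S)} and \textup{(C)}. A presheaf of spectra lies in $\T_\D\V$ if and only if it satisfies \textup{(S)} and \textup{(C)}.
\end{lem}
\begin{proof}
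For a map of presheaves $X\lrar\D$, condition (S) is the Segal condition for $X$, and (C) says that $X_k\simeq X_{k+1}\times_{\D_{k+1}}\D_k$. In other words, (C) says that $X_k$ is the union of those components of $X_{k+1}$ which lie over invertible cells. Identities are invertible, and invertible cells lie over invertible cells. So, given (S), condition (C) is equivalent to completeness of $X$ together with conservativity.

It remains to see that every $E\in\T_\D\V$ satisfies (C). Since $\Omega^\infty\Sigma^{j+1}E$ and $\D$ are complete, $\Omega^\infty\Sigma^{j+1}E(\sigma)\lrar\Omega^\infty\Sigma^{j+1}E(\id_\sigma)$ is an inclusion of components. Looping once gives an equivalence, for every $j$.
\end{proof}

In particular, if $\D$ is an $(\infty,n)$-category then $\T_\D\V=\T_\D\Cat_{(\infty,n)}$, and $\T_\ast\V=\Sp$.

For $E\in\T_\D\V$ and $x,y\in\D$, taking mapping categories along the zero section gives a \textbf{mapping spectrum} $E_{x,y}\in\T_{\D(x,y)}\V$. For a $k$-cell $\sigma$ we put
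$$\overline E(\sigma)=\Sigma^k\fib\big(E(\sigma)\lrar E(\partial\sigma)\big),$$
where $E(\partial\sigma)$ is the limit of $E$ over the proper faces of $\sigma$. Thus $\Sigma^{-k}\overline E(\sigma)$ is the value at the object $\sigma$ of a $k$-fold mapping spectrum. For $k\geq 1$, the maps $E(\sigma)\to E(\partial\sigma)\to E(s\sigma)$ give a fiber sequence
\begin{equation}\label{e:fiberseq}
\Sigma^{-k}\overline E(\sigma)\lrar\fib\big(E(\sigma)\to E(s\sigma)\big)\lrar\Sigma^{1-k}\overline E(t\sigma).
\end{equation}
Together with (C), this shows that $\overline E(\id_\sigma)\simeq\overline E(\sigma)$ for every cell $\sigma$.

\begin{defn}
A \textbf{derivation} is a triple $(\D,E,\kappa)$, where $E\in\T_\D\V$ and $\kappa$ is a section of $\Omega^\infty\Sigma E\lrar\D$. We call $\D$ its base and $E$ its coefficients. Its \textbf{extension} is the left vertical functor in the pullback square
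\begin{equation}\label{d:extension}\vcenter{\xymatrix{
\C\ar[r]\ar[d] & \D\ar[d]^0\\ \D\ar[r]_-\kappa & \Omega^\infty\Sigma E.
}}\end{equation}
A functor is a \textbf{square zero extension} if it is the extension of some derivation.
\end{defn}

No connectivity is required of $E$. Allowing $E$ to be pulled back from another base, as in \cite{HNP25}, gives the same class of functors. Square zero extensions are conservative by Lemma \ref{l:presheaves}.

Let $\Aff=\Sp_{\Sigma^{-1}\mathbb S/}$ be the $\infty$-category of spectra $E$ with a point $\kappa\in\Omega^\infty\Sigma E$, and let $|E,\kappa|$ be the space of paths from $0$ to $\kappa$. The functor $|{-}|\colon\Aff\lrar\cS$ preserves limits, and any point of $|E,\kappa|$ identifies it with $\Omega^\infty E$. If $E$ is connective, such a point exists. Hence $|{-}|$ detects equivalences between pairs with connective spectra. By Lemma \ref{l:presheaves}, derivations with base $\D$ are the same as $\Aff$-valued presheaves on $\Theta_{/\D}$ satisfying (S) and (C). The fiber presheaf of the extension is obtained by applying $|{-}|$.

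\begin{cons}\label{c:shape}
As in \cite{HNP25}, we encode such data by a single diagram. A parametrized spectrum is an excisive functor on the $\infty$-category $\cS^{\fin}_\ast$ of finite pointed spaces. Let $\mathrm{Ret}$ be the walking retract, glue its retraction to the arrow $S^0\lrar\ast$, and put
$$\I=\big(\cS^{\fin}_\ast\amalg_{[1]}\mathrm{Ret}\big)^{\triangleleft}.$$
The cone point $o$ is initial in $\I$, and $\ast$ is terminal. A derivation is the same as a limit cone $\delta\colon\I\lrar\V$ whose restriction to $\cS^{\fin}_\ast$ is excisive: that restriction is $\Sigma E$, the new section is $\kappa$, and $\delta(o)\lrar\delta(\ast)$ is the extension. Indeed, $\ast$ is initial in both $\cS^{\fin}_\ast$ and $\mathrm{Ret}$, so the limit condition says exactly that \eqref{d:extension} is Cartesian.

Derivations thus form a full subcategory $\Der\subseteq\Fun(\I,\V)$, consisting of the diagrams which send certain \textbf{distinguished squares} to pullbacks. For any diagram $\delta$ and $x,y\in\delta(o)$, with images $x_i,y_i\in\delta(i)$, let $\delta_{x,y}$ be the diagram $i\mapsto\delta(i)(x_i,y_i)$. If $\delta$ is a derivation with extension $p$ and coefficients $E$, then $\delta_{x,y}$ is a derivation with extension $p_{x,y}$ and coefficients $E_{px,py}$.
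\end{cons}

\section{Small extensions}\label{s:small}
In this section we single out a class of functors that come from a derivation in an essentially unique way. Fix $r\geq1$.

\begin{defn}
A space is \textbf{$r$-small} if it is $(r-1)$-connected and $(2r-1)$-truncated and its Whitehead product $\pi_r\times\pi_r\lrar\pi_{2r-1}$ vanishes. A spectrum is \textbf{$r$-small} if its homotopy lies in degrees $[r,2r-1]$.

A functor in $\V$ is \textbf{$(0,r)$-small} if all values of its fiber presheaf are $r$-small. It is \textbf{$(n+1,r)$-small} if it is essentially surjective with $(n,r)$-small mapping functors. Similarly, $E\in\T_\D\V$ is $(0,r)$-small if all $E(\xi)$ are $r$-small, and $(n+1,r)$-small if all $E_{x,y}$ are $(n,r)$-small.
\end{defn}

Here $n$ is only a depth: the categories involved may have non-invertible cells in every dimension. Let $\Ext_{n,r}\subseteq\Fun([1],\V)$ be the full subcategory of $(n,r)$-small functors, and $\Der_{n,r}\subseteq\Der$ that of derivations with $(n,r)$-small coefficients. Both are closed under finite products.

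\begin{thm}\label{t:small}
For all $n\geq0$ and $r\geq1$, passing to the extension defines an equivalence $\Der_{n,r}\lrar\Ext_{n,r}$.
\end{thm}

\subsection{The levelwise case}
We begin with a form of the Freudenthal theorem. Closely related statements underlie the Postnikov squares of \cite[\S3]{BP26}.

\begin{lem}\label{l:spaces}
The functor $|{-}|$ is an equivalence from the pairs $(E,\kappa)$ with $E$ an $r$-small spectrum to the $r$-small spaces.
\end{lem}
\begin{proof}
It takes values in $r$-small spaces, since Whitehead products vanish in an infinite loop space. On all of $\Aff$ it has a left adjoint, sending $F$ to $E_F=\fib(\Sigma^\infty_+F\to\mathbb S)$ with the boundary map $\mathbb S\lrar\Sigma E_F$. A base point of $F$ identifies $E_F$ with $\Sigma^\infty F$. The restricted functor therefore has the left adjoint $F\mapsto\tau_{\leq2r-1}E_F$, with unit
$$F\lrar\Omega^\infty\tau_{\leq2r-1}\Sigma^\infty F.$$
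For $(r-1)$-connected $F$, the stabilization $\pi_iF\lrar\pi_i^sF$ is bijective for $i\leq2r-2$. For $i=2r-1$ it is surjective, with kernel generated by the Whitehead products of elements of $\pi_r$ (see \cite[Chapter XII]{Whi78}; for $r=1$ this is the Hurewicz theorem). So the unit is an equivalence on $r$-small spaces. Since the right adjoint detects equivalences, the adjunction is an equivalence.
\end{proof}

\begin{lem}\label{l:base}
Theorem \ref{t:small} holds for $n=0$.
\end{lem}
\begin{proof}
Both sides are Cartesian fibrations over $\V$, via the base and the target, and the functor preserves Cartesian arrows, which are given by base change. We may therefore fix $\D$. By Lemma \ref{l:spaces}, the functor $|{-}|$ is an equivalence between presheaves $A\colon(\Theta_{/\D})^{\mathrm{op}}\lrar\Aff$ with $r$-small spectra and presheaves $F$ of $r$-small spaces. We have to show that $A$ satisfies (S) and (C) if and only if $F=|A|$ is the fiber presheaf of a functor in $\V$. One direction is Lemma \ref{l:presheaves}.

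Conversely, let $F$ come from $p\colon\C\lrar\D$ in $\V$. Each $F(\id_\sigma)$ is connected and contains an identity cell, because $F(\sigma)$ is nonempty. Hence $p$ is conservative, and $F$ satisfies (S) and (C). As $r\geq1$, a single pullback of $r$-small spectra is connective. The comparison maps in (S) and (C) for $A$ are therefore maps between pairs with connective spectra, and $|{-}|$ sends them to equivalences. So they are equivalences.
\end{proof}

\subsection{Derivations of enriched $\infty$-categories}
Next we identify $\infty$-categories enriched in derivations with certain derivations. The passage from the former to the latter is the mechanism of \cite{HNP25}; we also need its inverse. Let $J$ be a small $\infty$-category with an initial object $o$. Call $\delta\colon J\lrar\V$ \textbf{surjective} if every $\delta(o)\lrar\delta(i)$ is essentially surjective.

\begin{lem}\label{l:diagrams}
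There is a product-preserving functor $R\colon\Fun(J,\V)\lrar\Cat(\Fun(J,\V))$ such that $R\delta$ has space of objects $\delta(o)_0$ and mapping objects $\delta_{x,y}$. Its restriction to the surjective diagrams is an equivalence.
\end{lem}
\begin{proof}
Recall from \cite{GH15} that categorical algebras form a Cartesian fibration $\Alg_{\Cat}(\V)\lrar\cS$, whose Cartesian arrows are the fully faithful maps. The subcategory $\Cat(\V)$ is reflective, and the map from a categorical algebra to its completion is fully faithful and essentially surjective. The categorical algebras with a fixed space of objects are the algebras over an $\infty$-operad, and these commute with the formation of diagram categories. Hence, as observed in \cite{HNP25},
$$\Alg_{\Cat}(\Fun(J,\V))\simeq\Fun(J,\Alg_{\Cat}(\V))\times_{\Fun(J,\cS)}\cS.$$
The constant diagram functor $\cS\lrar\Fun(J,\cS)$ is fully faithful, with right adjoint given by evaluation at $o$. So the left hand side is coreflective in $\Fun(J,\Alg_{\Cat}(\V))$. The coreflection $R$ pulls back each $\delta(i)$ along $\delta(o)_0\lrar\delta(i)_0$.

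If $\delta$ takes values in $\Cat(\V)\simeq\V$, then $R\delta$ is complete, because its underlying categorical algebra in spaces is that of $\delta(o)$. We obtain the desired functor $R$, with a left adjoint $L$ which evaluates at each $i$ and completes. For $A\in\Cat(\Fun(J,\V))$, the unit $A\lrar RLA$ is an equivalence on mapping objects. It is also an equivalence on objects, since the value of $A$ at $o$ is already complete. The counit $(LR\delta)(i)\lrar\delta(i)$ is fully faithful, with the same essential image as $\delta(o)\lrar\delta(i)$. The result follows.
\end{proof}

\begin{pro}\label{p:enrich}
Let $\W\subseteq\Der$ be a replete full subcategory of surjective derivations which is closed under finite products. Let $\W^+$ consist of the surjective derivations $\delta$ with all $\delta_{x,y}\in\W$. Then $R\colon\W^+\lrar\Cat(\W)$ is an equivalence.
\end{pro}
\begin{proof}
By Lemma \ref{l:diagrams}, it suffices to show that a surjective diagram $\delta\colon\I\lrar\V$ with all $\delta_{x,y}\in\W$ is a derivation. Write $p\colon\C\lrar\D$ for $\delta(o)\lrar\delta(\ast)$.

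First, $p$ reflects invertibility of $1$-cells. The derivation $\delta_{x,x}$ is a monoid object. Taking spaces of objects and then fibers over the unit $\id_{px}$, we get a monoid object $A$ of $\Aff$. Here $|A|$ is the monoid of endomorphisms of $x$ lying over $\id_{px}$. The shear map of a monoid in $(\Sp,\oplus)$ is an equivalence. The same then holds for $A$, so $|A|$ is grouplike. Now let $f\colon x\lrar y$ have invertible image. As $\delta_{y,x}$ is surjective, the inverse of $pf$ lifts to some $g$. Both $gf$ and $fg$ lie over identities and are therefore invertible. Hence so is $f$.

Second, every path $x_i\simeq y_i$ in $\delta(i)_0$ lifts to a path $x\simeq y$ in $\C_0$. Indeed, the corresponding equivalence lifts to a $1$-cell $x\lrar y$ because $\delta_{x,y}$ is surjective. This lift becomes invertible in $\D$, so it is invertible.

Now consider a distinguished square and its comparison functor
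$$\delta(i)\lrar\delta(j)\times_{\delta(l)}\delta(j').$$
It is fully faithful, since all objects of $\delta(i)$ come from $\C$ and the $\delta_{x,y}$ are derivations. Any object of the target is equivalent to a triple $(x_j,y_{j'},e\colon x_l\simeq y_l)$ with $x,y\in\C$. Lifting $e$ to a path in $\C_0$ shows that this triple is equivalent to the image of $x_i$. So the comparison functor is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:small}]
Let $E$ be $(n,r)$-small. Since $E_{d,d}(\id_d)\simeq\Sigma^{-1}E(d)$, induction on $n$ shows that $E(d)$ is connective for every object $d$. Any derivation $\delta$ with these coefficients is then surjective. Indeed, $\delta(o)_0\lrar\D_0$ has nonempty fibers, and for $K\in\cS^{\fin}_\ast$ the map $\delta(K)_0\lrar\D_0$ has the connected fibers $\Omega^\infty(K\wedge\Sigma E(d))$.

It follows that $\Der_{n+1,r}=(\Der_{n,r})^+$. Proposition \ref{p:enrich}, and Lemma \ref{l:diagrams} for $J=[1]$, give the horizontal equivalences in the square
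$$\xymatrix{\Der_{n+1,r}\ar[r]^-R_-\sim\ar[d] & \Cat(\Der_{n,r})\ar[d]\\ \Ext_{n+1,r}\ar[r]^-R_-\sim & \Cat(\Ext_{n,r}).}$$
It commutes because the arrow $[1]\lrar\I$ selecting the extension preserves the initial object. The theorem now follows from Lemma \ref{l:base} by induction on $n$.
\end{proof}

\section{Square zero extensions in Postnikov towers}\label{s:towers}
We now give a condition under which segments of a Postnikov tower are small, and then treat the tower of an arbitrary $(\infty,\infty)$-category.

\subsection{Lifting cells with prescribed source}
\begin{defn}
Let $r\geq1$ and $n\geq0$. A functor $p$ is an \textbf{$r$-fibration above dimension $n$} if $\lambda_k(p)$ is $(r-1)$-connected for all $k>n$. For $n=0$ we call it an \textbf{$r$-fibration}.
\end{defn}

An $r$-fibration is conservative. Indeed, a cell lying over an invertible cell belongs to the same fiber of $\lambda_k$ as the identity of its source, and this fiber is connected.

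\begin{thm}\label{t:window}
Let $p\colon\C\lrar\D$ be an $r$-fibration above dimension $n$, and put $a=n+r-1$. Then $P_b\lrar P_a$ is $(n,r)$-small for $a\leq b<a+r$. For $b=a+r$ the following are equivalent:
\begin{enumerate}
\item $P_b\lrar P_a$ is $(n,r)$-small;
\item $P_b\lrar P_a$ is a square zero extension;
\item the Whitehead products $\pi_r\times\pi_r\lrar\pi_{2r-1}$ vanish on all fibers of $\beta_n(p)$, at all base points.
\end{enumerate}
\end{thm}

The essential point is that the fibration condition survives truncation.

\begin{lem}\label{l:fibration}
If $p$ is an $r$-fibration, then so are all the functors $\C\lrar P_b\lrar P_a\lrar\D$.
\end{lem}
\begin{proof}
It is enough to treat $\C\lrar P_m$ and $P_m\lrar\D$, since $P_a$ is the $a$-th stage of $P_b\lrar\D$. We use induction on $m$, the case $m=-2$ being trivial. For $m\geq-1$, formula \eqref{e:hom} takes care of $\lambda_k$ for $k\geq2$.

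Fix $x\in\C$ and a $1$-cell $f\colon px\lrar d$. Let $H$ and $H_m$ be the fibers of $\lambda_1(p)$ and $\lambda_1(P_m\to\D)$ over $(x,f)$. Every fiber of $\lambda_1(P_m\to\D)$ is of this form, and the fibers of $\lambda_1(\C\to P_m)$ are those of the maps $H\lrar H_m$. So we have to show that the space $H_m$ and the map $H\lrar H_m$ are $(r-1)$-connected.

By Lemma \ref{l:conservative}(2), taking targets gives a square
$$\xymatrix{H\ar[r]\ar[d] & H_m\ar[d]\\ F(d)\ar[r] & \tau_{\leq m}F(d)}$$
which induces $(m-1)$-truncations on the vertical fibers. The bottom map is $m$-connected. Consequently $H_m$ is $m$-truncated and $H\lrar H_m$ is $(m-1)$-connected. If $m\geq r$, both claims follow, since $H$ is $(r-1)$-connected. If $m<r$, then $H$ is $m$-connected. So $H_m$ is nonempty, and its homotopy groups vanish in degrees $\leq m$ because those of $H$ surject onto them. Hence $H_m$ is contractible, and again both claims follow.
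\end{proof}

\begin{proof}[Proof of Theorem \ref{t:window}]
The implication (1)$\Rightarrow$(2) is Theorem \ref{t:small}. If $n\geq1$, then $\C\lrar P_b$ and $P_b\lrar P_a$ are essentially surjective, and the mapping functors of the latter are $P_{b-1}(p_{x,y})\lrar P_{a-1}(p_{x,y})$. Each $p_{x,y}$ is an $r$-fibration above dimension $n-1$, and mapping functors of square zero extensions are square zero extensions. All the remaining assertions therefore reduce to the case $n=0$.

In that case $p$ is conservative and $r-1=a\leq b\leq2r-1$. Let $u\colon P_b\lrar P_{r-1}$ have fiber presheaf $F'$. By Lemma \ref{l:conservative}(2), the values of $F'$ on objects are the $b$-truncations of the $(r-1)$-connected covers of the fibers of $\beta_0(p)$, taken at all base points. They are $r$-small if $b<2r-1$. If $b=2r-1$, they are $r$-small exactly when (3) holds. If $u$ is a square zero extension, they are infinite loop spaces. This proves (2)$\Rightarrow$(3).

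It remains to show that if $F'$ is $r$-small on objects, then every $F'(\xi)$ is $r$-small. By Lemma \ref{l:fibration}, $u$ is an $r$-fibration, so $F'(\xi)$ is $(r-1)$-connected by \ref{F1}. Since $u$ is conservative and $b$-truncated, Lemma \ref{l:conservative}(1) and \ref{F2} show that $F'(\xi)\lrar\prod_iF'(d_i)$ is $(2r-2)$-truncated. Hence $F'(\xi)$ is $(2r-1)$-truncated and this map is injective on $\pi_{2r-1}$. The Whitehead product of $F'(\xi)$ therefore vanishes.
\end{proof}

\subsection{Towers of $(\infty,n)$-categories}
For a functor of $(\infty,n)$-categories, $\lambda_k$ is an equivalence when $k>n$. So Theorem \ref{t:window} applies for every $r$, and Theorem \ref{t:small} gives the following.

\begin{cor}\label{c:finite}
Let $p$ be any functor of $(\infty,n)$-categories and let $0\leq a\leq b$. Then $P_{n+b}\lrar P_{n+a}$ is a square zero extension of $(\infty,n)$-categories if $b\leq2a$. For $b=2a+1$ it is one if and only if the Whitehead products $\pi_{a+1}\times\pi_{a+1}\lrar\pi_{2a+1}$ vanish on the fibers of $\beta_n(p)$. In both cases it comes from an essentially unique derivation with $(n,a+1)$-small coefficients.
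\end{cor}

For $p\colon\C\lrar\ast$ this is the first part of Theorem \ref{t:intro-finite}. The $k$-invariants classify in the strongest sense:

\begin{cor}
For $1\leq a\leq b\leq2a$, the $\infty$-category of $(n+b,n)$-categories is equivalent to that of derivations $(\D,E,\kappa)$ in which $\D$ is an $(n+a,n)$-category and all $\overline E(\sigma)$ have homotopy in degrees $[n+a+1,n+b]$.
\end{cor}
\begin{proof}
The $n$-fold mapping spectra of $E$ are parametrized spectra over spaces, with values $\Sigma^{-n}\overline E(\sigma)$ for the $n$-cells $\sigma$. Under Theorem \ref{t:small}, the stated derivations thus correspond to the $(n,a+1)$-small functors $\C\lrar\D$ to an $(n+a,n)$-category for which $\beta_n$ is $b$-truncated. Such a functor is conservative and $(n+a)$-connected, so $\C$ is an $(n+b,n)$-category and $\D\simeq\Ho_{(n+a,n)}\C$. Every $(n+b,n)$-category arises, by Theorem \ref{t:window}. Finally, $\C\mapsto(\C\to\Ho_{(n+a,n)}\C)$ is fully faithful because $\Ho_{(n+a,n)}$ is a localization.
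\end{proof}

\subsection{Towers of arbitrary $(\infty,\infty)$-categories}
An \textbf{abelian heap} is a set which is either empty or a torsor under an abelian group, equipped with the operation $(x,y,z)\mapsto x-y+z$. With the affine maps, meaning those that preserve this operation, abelian heaps form a category $\Heap$ with finite products. Call an object of $\V$ an \textbf{affine $m$-category} if it lies in the essential image of
$$\Cat_m(\Heap)\lrar\Cat_m(\Set)\subseteq\V.$$
Informally, it is an $(m,m)$-category whose sets of $m$-cells with fixed boundary can be made into abelian heaps so that all compositions are affine. For $m=1$ this is a form of the linear extensions of Baues--Wirsching \cite{BW85}.

\begin{thm}\label{t:heap}
Let $\C$ be any $(\infty,\infty)$-category and let $m\geq0$. Then $P_m\C\lrar P_{m-1}\C$ is a square zero extension if and only if $P_m\C$ is an affine $m$-category.
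\end{thm}
\begin{proof}
The derivations with base $\ast$ form $\Aff$. There is one derivation with base $\emptyset$, and it is a strict initial object of $\Der$. Let $\W'$ consist of the derivations $\delta$ with base $\emptyset$ or $\ast$ for which $\delta(o)$ is a set. If $|E,\kappa|$ is a nonempty set, it is naturally a torsor under $\pi_0E$. So $\delta\mapsto\delta(o)$ lifts to a product-preserving functor $\W'\lrar\Heap$.

Suppose that $P_m\C\lrar P_{m-1}\C$ is the extension of $\delta$. Iterating $R\colon\Der\lrar\Cat(\Der)$ gives an object of $\Cat_m(\Der)$ whose image under evaluation at $o$ is $P_m\C$. Let $\delta'$ be one of its $m$-fold mapping objects. Its base is an $m$-fold mapping category of $P_{m-1}\C$, hence is $\emptyset$ or $\ast$. Therefore $\delta'(o)$ is a space. It is also $0$-truncated, being an $m$-fold mapping category of $P_m\C$. So our object lies in $\Cat_m(\W')$, and applying $\W'\lrar\Heap$ shows that $P_m\C$ is affine.

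Conversely, let $\W_0\subseteq\W'$ consist of the empty derivation and the pairs $(\rH A,\kappa)$ with $A$ an abelian group. These derivations are surjective. Since $\Omega^\infty\Sigma\rH A$ is the groupoid of $A$-torsors, the functor $\W_0\lrar\Heap$ is an equivalence. Putting $\W_{j+1}=\W_j^+$, Proposition \ref{p:enrich} gives $\W_m\simeq\Cat_m(\Heap)$. So if $P_m\C$ is affine, it is $\delta(o)$ for some $\delta\in\W_m$. By induction on $m$, the extension of any $\delta\in\W_m$ is $(m-1)$-connected and $\delta(\ast)\lrar\ast$ is $(m-1)$-truncated. The extension is therefore $P_m\C\lrar P_{m-1}\C$.
\end{proof}

\section{Local systems on $(\infty,\infty)$-categories}\label{s:local}
So far the coefficients of a Postnikov stage live over the preceding stage. In this section we identify them and descend them to the base of the tower.

\begin{defn}
A \textbf{local system of abelian groups} on $\D\in\V$ is an object $E\in\T_\D\V$ such that $\overline E(\sigma)$ is concentrated in degree $0$ for every cell $\sigma$. We call $\pi_0\overline E(\sigma)$ its \textbf{stalk} at $\sigma$, and write $\Loc(\D)$ for the full subcategory of local systems.
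\end{defn}

We thus identify a local system with its Eilenberg--Mac Lane spectrum. If $\D$ is an $(\infty,n)$-category, then $\Sigma^n\Loc(\D)$ is the heart considered in \cite{HNP25}. Our shift makes the notion independent of $n$.

\begin{thm}\label{t:main}
Let $r\geq1$ and let $p\colon\C\lrar\D$ be a cellwise $r$-connected functor in $\V$.
\begin{enumerate}
\item We have $P_1\simeq\D$ and $\C\simeq\lim_mP_m$.
\item For $r\leq a\leq b\leq a+r$, the functor $P_b\lrar P_a$ is $(a-r+1,r)$-small. It is therefore a square zero extension, functorially in $p$.
\item For $m\geq2$ there is a local system $\rH\pi_m(p)\in\Loc(\D)$ and a pullback square \eqref{d:main}. If $\sigma$ is a $k$-cell of $\C$ with $k<m$ and $G$ is the fiber of $\beta_k(p)$ through $\sigma$, then the stalk at $p\sigma$ is $\pi_{m-k}(G,\sigma)$.
\end{enumerate}
\end{thm}

\subsection{Descent of local systems}
\begin{pro}\label{p:descent}
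If $g\colon\B\lrar\D$ is cellwise $1$-connected, then $g^*\colon\Loc(\D)\lrar\Loc(\B)$ is an equivalence.
\end{pro}

We need to know that maps of local systems are determined by their effect on stalks.

\begin{lem}\label{l:truncation}
Every $E\in\T_\D\V$ admits a map $E\lrar E'$ which exhibits each $\overline{E'}(\sigma)$ as $\tau_{\leq0}\overline E(\sigma)$.
\end{lem}
\begin{proof}
For $j\geq0$, let $Y_j=\Omega^\infty\Sigma^jE$ and $Z_j=P_j(Y_j\to\D)$. These are pointed objects of $\V_{/\D}$, and $Y_j\lrar\D$ is conservative by Lemma \ref{l:presheaves}. By Lemma \ref{l:conservative}, $\beta_k(Y_{j+1}\to Z_{j+1})$ is $(j+1-k)$-connected and $\beta_k(Z_{j+1}\to\D)$ is $(j+1-k)$-truncated.

The formation of $\beta_k$ commutes with fiberwise loops over $\D$. Hence $\beta_k(\Omega Y_{j+1}\to\Omega Z_{j+1})$ is surjective for $k\leq j+1$, and $\beta_k(\Omega Z_{j+1}\to\D)$ is an equivalence for $k\geq j+2$. Uniqueness of factorizations gives $Z_j\simeq\Omega Z_{j+1}$, under $Y_j$ and over $\D$. So the $Z_j$ form a spectrum $E'$ under $E$. For a $k$-cell $\sigma$ and $j\geq k$, Lemma \ref{l:conservative}(2), applied over the zero lift of $\partial\sigma$, shows that
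$$\Omega^\infty\Sigma^{j-k}\overline E(\sigma)\lrar\Omega^\infty\Sigma^{j-k}\overline{E'}(\sigma)$$
is a $(j-k)$-truncation. This proves the claim.
\end{proof}

\begin{lem}\label{l:faithful}
$\Loc(\D)$ is an ordinary additive category, and the stalk functors are jointly faithful.
\end{lem}
\begin{proof}
The exact functors $E\mapsto\overline E(\sigma)$ jointly detect equivalences. Indeed, if they all vanish on $E$, then $E$ vanishes on cells by induction on the dimension, and hence everywhere by (S).

Let $\varphi\colon E\lrar A$ be a map to a local system such that each $\overline E(\sigma)$ is connective and each $\pi_0\overline E(\sigma)\lrar\pi_0\overline A(\sigma)$ is zero. Put $N=\fib(\varphi)$. A shift of Lemma \ref{l:truncation} gives $N'\lrar N$ with $\overline{N'}(\sigma)=\tau_{\geq0}\overline N(\sigma)$. By the long exact sequence, all $\overline{N'}(\sigma)\lrar\overline E(\sigma)$ are equivalences. So $N'\lrar E$ is an equivalence which factors through $\fib(\varphi)$, and $\varphi$ is null. Taking $E$ to be a local system proves faithfulness. Taking $E$ to be a positive suspension of one shows that the mapping spaces are discrete.
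\end{proof}

\begin{proof}[Proof of Proposition \ref{p:descent}]
Let $h\colon X\lrar Y$ be a functor in $\V$. If $h$ is levelwise surjective, then parametrized spectra in the $\infty$-topos $\PSh(\Theta)$ satisfy descent along $h$. Conditions (S) and (C) and the condition on the $\overline E(\sigma)$ can be checked after pulling back along $h$. So $\Loc(Y)$ is then the ordinary category of descent data in $\Loc(X)$. We make two observations.
\begin{enumerate}[label=(\alph*)]
\item If $h$ is cellwise surjective, then $h^*$ is faithful. This is Lemma \ref{l:faithful}.
\item If $h$ is levelwise surjective and cellwise $0$-connected, then $h^*$ is fully faithful. Indeed, the two pullbacks to $X\times_YX$ of a map $h^*A\lrar h^*A'$ agree on the diagonal. The diagonal is cellwise surjective, so they agree by (a), and the map descends.
\end{enumerate}
A map between simply connected spaces has connected fibers, so $g$ is a $1$-fibration. By \ref{F1} it is levelwise $0$-connected. Thus (b) applies to $g$, and also to the diagonal $\B\lrar\B\times_\D\B$. The first fact says that $g^*$ is fully faithful. The second gives, for each $A\in\Loc(\B)$, a unique isomorphism $\mathrm{pr}_1^*A\cong\mathrm{pr}_2^*A$ restricting to the identity on the diagonal. It satisfies the cocycle condition, by (a) applied to $\B\lrar\B\times_\D\B\times_\D\B$. Hence $A$ descends to $\D$.
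\end{proof}

\subsection{The $k$-invariants of a functor}
\begin{proof}[Proof of Theorem \ref{t:main}]
Let $F$ be the fiber presheaf of $p$. The fibers of $\lambda_k(p)$ are those of the maps $F(\sigma)\lrar F(s\sigma)$ between $r$-connected spaces. So $p$ is an $r$-fibration. In particular it is conservative, and the tower converges by Lemma \ref{l:conservative}. For a cell $\sigma$ of dimension $\leq2$, the space $F(\partial\sigma)$ is a point, a product of two simply connected spaces, or a pullback of simply connected spaces. It is therefore connected, and $F(\sigma)\lrar F(\partial\sigma)$ is surjective. Hence $p$ is $1$-connected, which proves (1).

A nonempty fiber $G$ of $\beta_n(p)$ sits, at any base point, in a fiber sequence $\Omega F(\partial\sigma)\to G\to F(\sigma)$. As $\pi_rF(\sigma)=0$, all of $\pi_rG$ comes from a loop space. So the Whitehead products on $\pi_rG$ vanish, and (2) follows from Theorem \ref{t:window} with $n=a-r+1$ and from Theorem \ref{t:small}.

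For (3) we may take $r=1$. By (2), the functor $u\colon P_m\lrar P_{m-1}$ is the extension of a derivation with $(m-1,1)$-small coefficients $E$. We claim that all $\overline E(\sigma)$ are concentrated in degree $m$.

Since $\overline E(\id_\sigma)\simeq\overline E(\sigma)$, we need only consider cells of dimension $\geq m-1$. As $u$ is $(m-1)$-connected, each of these is a cell in the target of an $(m-1)$-fold mapping functor $q$ of $u$. This $q$ is $1$-truncated, and it is a $1$-fibration by Lemma \ref{l:fibration}. Its coefficients $E'$ have all their values concentrated in degree $1$. We have to show that $\overline{E'}(\sigma)$ is concentrated in degree $1$ for every $j$-cell $\sigma$ in the target of $q$. Choosing a lift of $\sigma$ identifies the fiber presheaf of $q$ with $\Omega^\infty E'$ on $\sigma$ and its faces.
\begin{itemize}[leftmargin=*]
\item For $j=0$ there is nothing to prove.
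\item For $j=1$, the spectrum $\Sigma^{-1}\overline{E'}(\sigma)$ is the fiber of $E'(\sigma)\lrar E'(s\sigma)\oplus E'(t\sigma)$, so it is connective. Its infinite loop space is a fiber of $\beta_1(q)$, which is discrete by Lemma \ref{l:conservative}(1).
\item For $j\geq2$, the map $\lambda_j(q)$ is the composite of $\beta_j(q)$ and a base change of $\beta_{j-1}(q)$. It is thus $0$-truncated as well as $0$-connected, hence an equivalence. So $E'(\sigma)\simeq E'(s\sigma)$, and \eqref{e:fiberseq} gives $\overline{E'}(\sigma)\simeq\overline{E'}(t\sigma)$. We conclude by induction on $j$.
\end{itemize}
This proves the claim, so $\Sigma^{-m}E\in\Loc(P_{m-1})$.

The functor $\C\lrar P_{m-1}$ is a $1$-fibration which is $0$-connected on spaces of objects. By \ref{F1} it is cellwise $0$-connected. Each fiber of $(P_{m-1})_k\lrar\D_k$ therefore receives a $0$-connected map from a simply connected space, and is itself simply connected. By Proposition \ref{p:descent}, $\Sigma^{-m}E$ is the pullback of a unique local system $\rH\pi_m(p)$ on $\D$. Composing \eqref{d:extension} with the resulting base change square gives \eqref{d:main}.

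Finally, let $\sigma$ and $G$ be as in the statement, and let $A$ be the stalk at $p\sigma$. The fiber of $\beta_k(u)$ through the image of $\sigma$ is a $K(A,m-k)$. By Lemma \ref{l:conservative}(2), it is also the fiber of $\tau_{\leq m-k}G\lrar\tau_{\leq m-k-1}G$. Hence $A\cong\pi_{m-k}(G,\sigma)$.
\end{proof}

\begin{example}\label{e:HNP}
Let $\C$ be an $(\infty,n)$-category and consider $p\colon\C\lrar\Ho_{(n+1,n)}\C$. This functor is $(n+1)$-connected. It is conservative, by descending induction on the dimension. Indeed, if a $k$-cell with $k\leq n$ has invertible image, then the inverse lifts, as do the invertible $(k+1)$-cells witnessing it, and the latter lifts are invertible by induction. By Lemma \ref{l:conservative}(1) and \ref{F2}, the map on $k$-cells is $1$-connected for $k\leq n$. For $k>n$ it is equivalent to the map on $n$-cells.

So Theorem \ref{t:main} applies, with $P_{n+a}=\Ho_{(n+a,n)}\C$ for $a\geq1$. The square \eqref{d:main} for $m=n+a$ gives the main theorem of \cite{HNP25}, with $\rH\pi_a(\C)=\Sigma^n\rH\pi_{n+a}(p)$.
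\end{example}

\begin{rem}
Theorem \ref{t:main} gives more than \cite{HNP25} even in finite dimension, since it covers the stages $m\leq n+1$. For instance, for a simply connected space regarded as an $(\infty,n)$-category it produces all the classical $k$-invariants, whatever the value of $n$. Examples with non-invertible cells appear in the proof of Theorem \ref{t:nogo}(3).
\end{rem}

\section{Counterexamples}\label{s:counter}
We conclude by testing the hypotheses and ranges of the preceding results.

\subsection{Connectivity and length}
\begin{example}\label{e:quadratic}
Let $A=\ZZ/3$. Define an ordinary category $\C$ with objects $0,1,2$ by
$$\C(0,0)=\ast,\qquad\C(1,1)=\C(2,2)=\C(0,1)=\C(0,2)=A,\qquad\C(1,2)=A\times A,$$
with no other morphisms. The groups $\C(1,1)$ and $\C(2,2)$ act by translation; on $\C(1,2)$ they act on the second and the first factor respectively. The composite of $a\in\C(0,1)$ and $(b,a')\in\C(1,2)$ is $b+(a+a')^2$.

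Every fiber of $p\colon\C\lrar[2]$ over a cell is contractible or a $K(A,1)$. The functor $p$ is its own stage $P_1\lrar P_0$, and it is also $P_1\C\lrar P_0\C$. If it were a square zero extension, $\C$ would be affine by Theorem \ref{t:heap}. The heap structures on $\C(1,1)$ and $\C(2,2)$ would be the standard ones, by the Eckmann--Hilton argument, and hence so would that on $\C(0,2)$. Composing with the zero elements of $\C(0,1)$ and $\C(1,2)$ would then show that $a\mapsto a^2$ is an affine map $A\lrar A$, which it is not.
\end{example}

\begin{pro}\label{p:sharp}\leavevmode
\begin{enumerate}
\item Let $n\geq0$ and $1\leq a\leq b$. For every $(\infty,n)$-category $\C$, the functor $\Ho_{(n+b,n)}\C\lrar\Ho_{(n+a,n)}\C$ is a composite of $\lceil\log_2(b/a)\rceil$ square zero extensions. For some $\C$ it is not a composite of fewer.
\item For all $a\geq r\geq1$ there is a cellwise $r$-connected functor for which $P_{a+r+1}\lrar P_a$ is not a square zero extension.
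\end{enumerate}
\end{pro}
\begin{proof}
The upper bound in (1) follows by applying Corollary \ref{c:finite} to $a,2a,4a,\dots$.

Let $2^sa<b$ and let $X$ be a wedge of $2^s$ copies of $S^{a+1}$. We claim that $\tau_{\leq b}X\lrar\ast$ is not a composite $X_s\to\dots\to X_0$ of $s$ square zero extensions. Suppose it were, and put $K_i=\fib(X_s\to X_i)$. Then $K_i$ is the fiber of a map from $K_{i-1}$ to the infinite loop space $\fib(X_i\to X_{i-1})$. So Whitehead products of classes in $K_{i-1}$ lift to $K_i$. Since $K_s\simeq\ast$, the balanced bracket of depth $s$ of the $2^s$ sphere inclusions vanishes in $\tau_{\leq b}X$. But it has degree $2^sa+1\leq b$, and it is nonzero because the rational homotopy Lie algebra of $X$ is free. This proves the claim.

For $\M\in\V$, let $S\M$ have objects $0,1$, with $\M$ as mapping category from $0$ to $1$ and otherwise only identities. Then $X$ is an $n$-fold mapping space of the $(\infty,n)$-category $S^nX$. Square zero extensions pass to mapping functors, so $\C=S^nX$ gives the lower bound in (1). For (2), take $S^nX\lrar S^n\ast$ with $n=a-r$ and $X=S^{r+1}\vee S^{r+1}$. Its fibers over cells are points or $X$, and $\tau_{\leq2r+1}X\lrar\ast$ is an $n$-fold mapping functor of $P_{a+r+1}\lrar P_a$.
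\end{proof}

\subsection{The base of the tower}
Call $\C\lrar\B$ an \textbf{iterated square zero extension} if it is the composite of an ordinal-indexed tower of square zero extensions, with limits taken at limit ordinals. This property passes to mapping functors. The following theorem explains why Theorem \ref{t:main} has to be a statement about functors: in general there is neither a truncated base nor a universal one.

\begin{thm}\label{t:nogo}\leavevmode
\begin{enumerate}
\item For each $n\geq0$ there is an $(n+1,n)$-category $\M^{(n)}$ admitting no iterated square zero extension $\M^{(n)}\lrar\B$ with $\B_0$ an $n$-truncated space.
\item The $(\infty,\infty)$-category $\coprod_n\M^{(n)}$ is not an iterated square zero extension of any $\B$ for which $\B_0$ is truncated.
\item There are cellwise $1$-connected functors $\N\lrar\N'$ and $\N\lrar\N''$ of $(\infty,4)$-categories such that no cellwise $1$-connected functor out of $\N$ factors through both.
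\end{enumerate}
\end{thm}

Call a class in a homotopy group of $\C_0$ \textbf{persistent} if its image is nontrivial under every iterated square zero extension $\C\lrar\B$. We shall raise the degree of such classes one step at a time.

\begin{cons}
Let $X$ be a reduced simplicial set with Kan loop group $\Gamma$. Let $\M\in\V$ be represented by a presheaf of Kan complexes on $\Theta$, and let $\varphi\colon\Gamma\lrar\M_0$ be any map. We regard $\Gamma$ as a constant presheaf, so that $\varphi$ is a map $\Gamma\lrar\M$. Consider the category enriched in simplicial presheaves with objects $0,1,2$ and nonempty mapping objects
$$\N(0,0)=\N(2,2)=\ast,\qquad\N(0,1)=\N(1,1)=\N(1,2)=\Gamma,\qquad\N(0,2)=\M.$$
Composition is multiplication in $\Gamma$, followed by $\varphi$ in the case $\N(1,2)\times\N(0,1)\lrar\N(0,2)$. Its completion is an object $\N(X,\varphi)\in\V$ with space of objects $\ast\amalg X\amalg\ast$. Since $\Gamma$ acts freely and transitively on $\N(0,1)$ and $\N(1,2)$, its space of $k$-cells for $k\geq1$ is the disjoint union of $X$, of $\M_{k-1}$ and of four points.
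\end{cons}

\begin{lem}\label{l:persistent}
Let $u\in\pi_{j+1}X=\pi_j\Gamma$, with $j\geq1$. If $\varphi_*u$ is persistent in $\M$, then $u$ is persistent in every $\C\in\V$ containing $\N(X,\varphi)$ as a full subcategory.
\end{lem}
\begin{proof}
Suppose that an iterated square zero extension $q\colon\C\lrar\B$ kills $u$. By completeness, $u$ dies in $\pi_j(\B(q1,q1)_0,\id)$. Composition with the unit elements of $\N(0,1)$ and $\N(1,2)$ is the map $\varphi$. So $\varphi_*u$ dies under the iterated square zero extension $q_{0,2}\colon\M\lrar\B(q0,q2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nogo}]
Higman's group
$$G=\langle g_i,\ i\in\ZZ/4\mid g_ig_{i+1}g_i^{-1}=g_{i+1}^2\rangle$$
is nontrivial \cite{Hig51} and acyclic \cite{DV73}. The relations show that it is normally generated by $g_0$. Put $\M^{(0)}=BG$. We claim that $g_0$ is persistent.

On spaces of objects, a square zero extension has fibers that are empty or infinite loop spaces. As $BG$ is acyclic, such a map is right orthogonal to $BG\lrar\ast$. This property is stable under composition and limits, so it holds for $BG\lrar\B_0$ whenever $BG\lrar\B$ is an iterated square zero extension. If $g_0$ dies, this map is trivial on $\pi_1$. It then lifts to a universal cover and is null by obstruction theory. Orthogonality now makes the identity of $BG$ null, which is absurd.

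Inductively, put $\M^{(n)}=\N(K(\ZZ,n+1),\varphi)$, where $\varphi\colon\Gamma\simeq K(\ZZ,n)\lrar\M^{(n-1)}_0$ represents $g_0$ if $n=1$ and is the inclusion of the middle component if $n>1$. This is an $(n+1,n)$-category. By Lemma \ref{l:persistent}, for $n\geq1$ the generator of $\pi_{n+1}$ is persistent both in $\M^{(n)}$ and in $\coprod_n\M^{(n)}$. This proves (1) and (2).

For (3), let $X''$ be the fiber of the cup product $K(\ZZ,3)\times K(\ZZ,3)\lrar K(\ZZ,6)$. The Whitehead product $[e_1,e_2]$ of the two generators of $\pi_3X''$ generates $\pi_5X''=\ZZ$. The second projection $X''\lrar K(\ZZ,3)$ has a section, and its fiber is $X=K(\ZZ,3)\times K(\ZZ,5)$. So $\Omega X\lrar\Omega X''$ has a retraction up to homotopy. Let $X\lrar X'=K(\ZZ,5)$ be the projection. We model these maps by reduced simplicial sets, with $X\lrar X''$ injective.

Let $\varphi'\colon\Omega X'\simeq K(\ZZ,4)\lrar\M^{(3)}_0$ be the inclusion of the middle component, and let $\varphi$ be its composite with $\Omega X\lrar\Omega X'$. By the retraction and homotopy extension, $\varphi$ extends to a map $\varphi''$ on $\Omega X''$. We obtain functors
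$$\N'=\N(X',\varphi')\longleftarrow\N=\N(X,\varphi)\lrar\N''=\N(X'',\varphi'').$$
Their fibers over cells are points or $K(\ZZ,3)$, resp.\ points or $K(\ZZ,2)$. So both are cellwise $1$-connected.

Suppose that $q\colon\N\lrar\B$ factors through both. The first factorization shows that $q$ kills $e_1\in\pi_3X$. The second then shows that it kills the generator of $\pi_5X$, since this becomes $\pm[e_1,e_2]$ in $X''$. That generator is persistent by Lemma \ref{l:persistent}. So $q$ is not an iterated square zero extension, and by Theorem \ref{t:main} it is not cellwise $1$-connected.
\end{proof}

\end{document}
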